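\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\A}{\mathcal{A}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\title{Counting generic measures by first occurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Extending work of Boshernitzan, Cyr and Kra bounded the number of nonatomic
generic measures of a subshift in terms of the lower and upper linear growth
rates of its complexity. We give a short proof of both bounds. It replaces the
analysis of periodic words by a single observation about the first occurrence
of a word, and it yields the second bound under a weaker hypothesis. We also
give a short construction of minimal subshifts for which both bounds are
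attained.
\end{abstract}

\maketitle

\section{Introduction}

Consider a subshift $(X,\sigma)$ over a finite alphabet, and write $P_X(n)$ for
the number of words of length $n$ seen in its points. When $P_X$ grows slowly,
there is room for only a few ergodic measures. Boshernitzan~\cite{Bos} proved
that a minimal subshift with $\liminf P_X(n)/n<k$ has fewer than $k$ of them,
and that one with $\limsup P_X(n)/n<3$ has only one (see~\cite{FM} for an
exposition).

An invariant probability measure $\mu$ is {\em generic} if there is a point
$x\in X$, called a {\em generic point} for $\mu$, such that
$\frac1N\sum_{j=0}^{N-1}f(\sigma^jx)\to\int f\,d\mu$ for all continuous $f$.
All ergodic measures are generic, but the converse fails, even for interval
exchange transformations~\cite{CM}. Cyr and Kra proved the following two
bounds, which require neither minimality nor ergodicity.

\begin{theorem}[Cyr--Kra~\cite{CK}]\label{th:inf}
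Let $k\in\N$. A subshift $(X,\sigma)$ with
$$\liminf_{n\to\infty}\frac{P_X(n)}{n}<k$$
carries no more than $k-1$ nonatomic generic measures.
\end{theorem}

\begin{theorem}\label{th:sup}
Let $k\in\N$, and let $(X,\sigma)$ be a subshift containing a point whose orbit
closure is not uniquely ergodic. If
$$\limsup_{n\to\infty}\frac{P_X(n)}{n}<k,$$
then $X$ carries no more than $k-2$ nonatomic generic measures.
\end{theorem}

In~\cite{CK}, the point in Theorem~\ref{th:sup} is also assumed to be generic
for some measure; we do not need this. Cyr and Kra deduced that a minimal
exchange of $k>2$ intervals has at most $k-2$ generic measures. Later,
Dykstra, Ormes, and Pavlov~\cite{DOP} treated transitive subshifts satisfying
an aperiodicity condition. For these they obtained the bound $k-1$, with atomic
measures included, from the weaker hypothesis $\liminf(P_X(n)-kn)=-\infty$.
They also extended Boshernitzan's criterion for unique ergodicity to orbit
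closures of recurrent points. For general $k$, the only earlier proof of the
$\limsup$ bound for generic measures that we know is the one in~\cite{CK}.

Our purpose is to give a simpler proof of Theorems~\ref{th:inf}
and~\ref{th:sup}. We keep the framework of~\cite{CK}, in which a word of
length $n$ is assigned to a measure according to the frequencies in its prefix
of length about $\delta n$. The difficulty is to produce enough distinct words
for each measure. Cyr and Kra do so with a theorem of Epifanio, Koskas, and
Mignosi~\cite{EKM}, which rests on the Fine--Wilf Theorem~\cite{FW}, and they
need a second analysis of periods to find lengths $n$ that realize the
$\limsup$ bound. At one point of their argument, they tell words apart by the
position of the leftmost atypical subword. We show that this device, together
with the Morse--Hedlund inequality, can do all of the counting. The first
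position at which a generic point looks atypical supplies the words for the
$\liminf$ bound, and the same position, taken at a smaller scale, supplies the
lengths $n$ for the $\limsup$ bound. No analysis of periods, special words, or
Rauzy graphs is needed.

For completeness, we also give a short proof that neither bound can be lowered.

\begin{theorem}[Cyr--Kra~\cite{CK}]\label{th:sharp}
For each integer $d\geq2$, some minimal subshift $(X,\sigma)$ has precisely $d$
generic measures, all of them ergodic, and satisfies
$$\liminf_{n\to\infty}\frac{P_X(n)}{n}=d,\qquad
\limsup_{n\to\infty}\frac{P_X(n)}{n}=d+1.$$
\end{theorem}

Theorems~\ref{th:inf} and~\ref{th:sup} are proved in Section~\ref{sec:main},
and Theorem~\ref{th:sharp} in Section~\ref{sec:sharp}.

\section{Background and notation}

Fix a finite alphabet $\A$ and let $\sigma$ be the left shift on $\A^\Z$. A
{\em subshift} is a nonempty closed set $X\subseteq\A^\Z$ with $\sigma X=X$.
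All measures are $\sigma$-invariant Borel probability measures, and $X$ is
{\em uniquely ergodic} if it carries only one. The {\em orbit closure} of $x$
is the closure of $\{\sigma^jx\colon j\in\Z\}$. We write
$$x[j,j+n):=x(j)x(j+1)\cdots x(j+n-1)$$
and say that this word {\em occurs in $x$ at position $j$}. The words that
occur in points of $X$ form the set $\CL(X)$, those of length $n$ form
$\CL_n(X)$, and $P_X(n)=|\CL_n(X)|$. A word $w$ has length $|w|$ and determines
the cylinder $[w]:=\{x\colon x[0,|w|)=w\}$. The support $Y$ of a measure $\mu$
is a subshift, and $w\in\CL(Y)$ exactly when $\mu([w])>0$.

Given $r\in\N$, we attach {\em frequency vectors} in $\R^{\A^r}$ to measures
and to words. For a measure $\nu$, put $F(\nu):=(\nu([u]))_{u\in\A^r}$. For a
word $w$ with $|w|\geq r$, the $u$-coordinate of $F(w)$ is the number of
occurrences of $u$ in $w$, divided by $|w|-r+1$. Invariance of $\nu$ gives
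\begin{equation}\label{eq:average}
F(\nu)=\sum_{w\in\A^\ell}\nu([w])F(w)\qquad\text{for all }\ell\geq r.
\end{equation}

We use two combinatorial facts.

\begin{lemma}[Morse--Hedlund~\cite{MH}]\label{lem:MH}
An infinite subshift $Y$ has $P_Y(n)>n$ for all $n$.
\end{lemma}

\begin{proof}
If $P_Y(n+1)=P_Y(n)$, then each word of $\CL_n(Y)$ extends in just one way on
either side, so $y\in Y$ is determined by $y[0,n)$ and $Y$ is finite. Hence
$P_Y$ increases strictly from $P_Y(0)=1$.
\end{proof}

\begin{lemma}\label{lem:first}
Let $t$ be the least nonnegative position at which the word $w$ occurs in $x$,
and let $n\geq|w|$. Then the words $x[j,j+n)$ with $j\geq0$ and
$t-(n-|w|)\leq j\leq t$ all contain $w$ and are pairwise distinct.
\end{lemma}

\begin{proof}
The leftmost copy of $w$ in $x[j,j+n)$ is preceded by exactly $t-j$ letters.
\end{proof}

\section{Main results}\label{sec:main}

Both bounds come from the next statement. It contains the main theorem
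of~\cite{CK} (Theorem~3.1 there), where $z$ is a generic point and already its
forward orbit closure is assumed not to be uniquely ergodic.

\begin{theorem}\label{th:main}
If a subshift $(X,\sigma)$ carries distinct nonatomic generic measures
$\mu_1,\dots,\mu_d$, where $d\geq1$, then
$$\liminf_{n\to\infty}\frac{P_X(n)}{n}\geq d.$$
If moreover the orbit closure of some $z\in X$ is not uniquely ergodic, then
$$\limsup_{n\to\infty}\frac{P_X(n)}{n}\geq d+1.$$
\end{theorem}

\begin{proof}
Let $x_i$ be a generic point for $\mu_i$ and let $Y_i$ be the support of
$\mu_i$. As $\mu_i$ is nonatomic, $Y_i$ is infinite. Each word of $\CL(Y_i)$
has positive measure, and so occurs in $x_i$ at a nonnegative position.

Choose $r$ so that the vectors $F(\mu_i)$ are distinct, and choose pairwise
disjoint open balls $B_i$ centered at them. If one of the supports, say $Y_1$,
carries a measure $\nu\neq\mu_1$, take $r$ large enough and $B_1$ small enough
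that also $F(\nu)\notin B_1$. Call a word $w$ {\em $i$-typical} if
$F(w)\in B_i$, and for $\ell\geq r$ set
$$t_i(\ell):=\min\{j\geq0\colon x_i[j,j+\ell)\text{ is not $i$-typical}\},$$
with $\min\emptyset=\infty$. When $t_i(\ell)$ is finite, the word of length
$\ell$ found there occurs at no earlier nonnegative position, so
Lemma~\ref{lem:first} applies to it.

\subsection*{Step 1} ({\em Atypical words come late}):
Let the vector $S(m)$ count the occurrences in $x_i$ of each $u\in\A^r$ at
positions $0,\dots,m-1$. Genericity gives $S(m)=mF(\mu_i)+o(m)$. So for every
fixed $C>0$,
$$F\bigl(x_i[j,j+\ell)\bigr)=\frac{S(j+\ell-r+1)-S(j)}{\ell-r+1}
\longrightarrow F(\mu_i)\qquad\text{as }\ell\to\infty,$$
uniformly in $0\leq j\leq C\ell$. Therefore
\begin{equation}\label{eq:late}
t_i(\ell)/\ell\longrightarrow\infty.
\end{equation}

\subsection*{Step 2} ({\em The lower limit}):
Fix $0<\delta<1$ and put $\ell:=\lceil\delta n\rceil$. By~\eqref{eq:late}, for
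all large $n$ we have $t_i(\ell)>2n$ for every $i$. Let $\CW_i$ be the set of
words in $\CL_n(X)$ whose prefix of length $\ell$ is $i$-typical. These $d$
sets are pairwise disjoint.

If $t_i(\ell)=\infty$, then $\CL_n(Y_i)\subseteq\CW_i$, and $|\CW_i|>n$ by
Lemma~\ref{lem:MH}. Otherwise, by Lemma~\ref{lem:first}, the words
\begin{equation}\label{eq:exit}
x_i[j,j+n),\qquad t_i(\ell)-(n-\ell)\leq j<t_i(\ell),
\end{equation}
are $n-\ell$ distinct elements of $\CW_i$, each with a subword of length $\ell$
that is not $i$-typical. In both cases $|\CW_i|\geq n-\ell$. Thus
$P_X(n)\geq d(n-\ell)$ for all large $n$, and letting $\delta\to0$ proves the
first assertion.

\subsection*{Step 3} ({\em The upper limit, when some support is not uniquely
ergodic}):
In this case we arranged that $Y_1$ carries a measure $\nu$ with
$F(\nu)\notin B_1$. Since $B_1$ is convex, \eqref{eq:average} shows that
$\CL_m(Y_1)$ contains a word that is not $1$-typical, for every $m\geq r$. So
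$t_1(m)$ is always finite. Take $m$ large and apply Step~2 with
$$n:=t_1(m)+m.$$
By Lemma~\ref{lem:first}, used for the word of length $m$ at position
$t_1(m)$, the words
$$x_1[j,j+n),\qquad 0\leq j\leq n-m,$$
are distinct. They lie inside $x_1[0,2n)$, and $t_1(\ell)>2n$, so {\em all}
their subwords of length $\ell$ are $1$-typical. Hence they belong to $\CW_1$
and are not among the words~\eqref{eq:exit}. It follows that
$$P_X(n)\geq d(n-\ell)+(n-m).$$
As $m\to\infty$ we have $m/n\to0$ by~\eqref{eq:late}. Thus
$\limsup P_X(n)/n\geq d(1-\delta)+1$, and $\delta$ is arbitrary.

\subsection*{Step 4} ({\em The upper limit, when all supports are uniquely
ergodic}):
Now the $Y_i$ are pairwise disjoint, since a nonempty intersection would carry
a measure. By compactness, the sets $\CL_n(Y_i)$ are pairwise disjoint for
large $n$. The orbit closure $Z$ of $z$ is not uniquely ergodic, so it is
infinite and $z$ lies outside the subshift $Y_1\cup\dots\cup Y_d$. Hence some
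word $w$ occurring in $z$ belongs to no $\CL(Y_i)$.

For $n\geq|w|$, more than $n-|w|$ words of $\CL_n(Z)$ contain $w$. If all of
them contain $w$, this is Lemma~\ref{lem:MH}. If not, shift $z$ so that
$z[0,n)$ avoids $w$. By left--right symmetry, we may assume that $w$ occurs at
a nonnegative position. The least such position exceeds $n-|w|$, and
Lemma~\ref{lem:first} gives the claim. Applying Lemma~\ref{lem:MH} to each
$Y_i$, we conclude that $P_X(n)\geq dn+n-|w|$ for all large $n$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:inf} and~\ref{th:sup}]
A counterexample would contradict Theorem~\ref{th:main} with $d=k$ or with
$d=k-1$, respectively. (In Theorem~\ref{th:sup} the subshift is infinite, so
$k\geq2$ by Lemma~\ref{lem:MH}.)
\end{proof}

\section{Sharpness}\label{sec:sharp}

Our example is a variant of the one in~\cite{CK}, which its authors credit in
part to a construction of Quas. As there, we maintain $d$ words, each dominated
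by a different letter, and replace them one at a time by products of powers of
very different sizes. Here each new word begins and ends with a long power of
the word it replaces. This preserves the cyclic order of the $d$ words and
makes the complexity easy to bound.

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
We use the alphabet $\A=\{1,\dots,d\}$.

\subsection*{Step 1} ({\em The subshift}):
For $1\leq i\leq d$, let $v_i$ be the letter $i$. For $k\geq1$, define
recursively $s_k:=|v_k|+\dots+|v_{k+d-1}|$, $b_k:=4^ks_k$, and
$$e_k:=v_{k+1}^{\,b_k}\,v_{k+2}^{\,b_k^2}\cdots v_{k+d-1}^{\,b_k^{d-1}},
\qquad v_{k+d}:=v_k^{\,b_k^d}\,e_k\,v_k^{\,b_k^d}.$$
Then $b_{k+1}>b_k^d$. For $1\leq h\leq d$, the first $h-1$ powers in $e_k$ have
total length at most
\begin{equation}\label{eq:short}
s_kb_k^{h-1}=4^{-k}b_k^h;
\end{equation}
in particular $|e_k|\leq4^{-k}b_k^d$. Let $X$ consist of the sequences each of
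whose subwords occurs in some $v_k$. Since $v_{k+d}$ extends a copy of $v_k$ on
both sides, every $v_k$ belongs to $\CL(X)$.

A {\em $k$-run} is a power $v_j^a$ with $k\leq j<k+d$ and $a\geq b_k$. A word
is {\em $k$-cyclic} if it is a concatenation of $k$-runs in which the index $j$
increases by $1$ modulo $d$ from each run to the next. Any power of $v_{k+d}$
is $k$-cyclic, with first and last runs of index $k$ (merge adjacent powers of
$v_k$). Expanding the powers of $v_{k+d}$ in this way shows that
$(k+1)$-cyclic words are $k$-cyclic. So $v_j$ is $k$-cyclic for all
$j\geq k+d$, and for every $k$, each word of $\CL(X)$ occurs in a $k$-cyclic
word.

\subsection*{Step 2} ({\em Minimality and measures}):
Each $v_j$ with $j>d$ contains $v_{j-1}$, so all of
$v_{k+d},\dots,v_{k+2d-1}$ contain $v_k$. Thus every sufficiently long word of
$\CL(X)$ contains $v_k$, and $X$ is minimal.

The word $e_k$ makes up a proportion at most $4^{-k}$ of $v_{k+d}$. Hence the
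letter $i$ has frequency at least $\prod_{k\geq1}(1-4^{-k})\geq2/3$ in each of
$v_i,v_{i+d},v_{i+2d},\dots$. Passing to a weak* limit of empirical measures
along these words, and then to an ergodic component, gives an ergodic measure
$\mu_i$ on $X$ with $\mu_i([i])\geq2/3$. These $d$ measures are distinct. In
particular the minimal subshift $X$ is infinite, so all its measures are
nonatomic.

\subsection*{Step 3} ({\em The complexity}):
At most $dn$ words of length $n$ lie within two consecutive $k$-runs and meet
both, and at most $s_k$ lie within a power of one of $v_k,\dots,v_{k+d-1}$. A
word of length $b_k$ meets at most two $k$-runs, so
\begin{equation}\label{eq:low}
P_X(b_k)\leq db_k+s_k=(d+4^{-k})b_k.
\end{equation}
We claim that for $b_k\leq n<b_{k+1}$,
\begin{equation}\label{eq:high}
P_X(n)\leq dn+s_k+(1+4^{-k})n\leq(d+1+2\cdot4^{-k})n.
\end{equation}
To see this, view each word of $\CL_n(X)$ inside a $(k+1)$-cyclic word.

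Suppose first that $b_k^h\leq n<b_k^{h+1}$ for some $1\leq h<d$, and expand the
$(k+1)$-cyclic word into $k$-runs. At most $dn+s_k$ words meet no more than two
runs. Any other word contains a whole run. That run has exponent at most $n$,
so it is one of the first $h$ powers in a copy of $e_k$. As $n<b_k^d$, the word
lies in the surrounding copy of $v_{k+d}$ and is determined by its starting
position relative to the start of $e_k$. By~\eqref{eq:short}, this position
lies in $(-n,4^{-k}n]$, which gives~\eqref{eq:high}.

Suppose next that $b_k^d\leq n<b_{k+1}$. Each word meets at most two
$(k+1)$-runs. At most $dn$ words meet two, and at most $s_k$ lie within a power
of one of $v_k,\dots,v_{k+d-1}$. The rest lie within a power of $v_{k+d}$ and
meet a copy of $e_k$, so there are at most $n+|e_k|\leq(1+4^{-k})n$ of them.
Again~\eqref{eq:high} follows.

By~\eqref{eq:low} and~\eqref{eq:high}, the lower and upper limits of $P_X(n)/n$
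are at most $d$ and $d+1$. Theorem~\ref{th:main} and Step~2 show that equality
holds in both, and that $\mu_1,\dots,\mu_d$ are the only generic measures.
\end{proof}

\end{document}
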